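\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title[A short proof of a multiplier theorem]{A short proof of the weak type $(1,1)$ multiplier theorem on manifolds with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a two-page proof of the multiplier theorem of Mauceri, Meda and Vallarino for the Laplacian on manifolds with Ricci curvature bounded below and positive injectivity radius. It consists of one contour shift, valid at all scales, and one stopping-time argument. It needs no decay of the heat kernel at large times and no result from the theory of singular integrals, and it covers every case in which the original proof is valid. The printed statement claims more when the heat kernel decays very fast. We show by a counterexample that this extra claim is false.
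\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected noncompact Riemannian manifold of dimension $n$, with Ricci curvature bounded below and positive injectivity radius. Write $\mu$ for its measure and $B(y,r)$ for closed balls. Fix $\alpha\ge0$ and $\beta>0$ such that
\begin{equation}\label{growth}
\mu(B(y,R))\le C R^\alpha e^{2\beta R}\qquad(y\in M,\ R\ge1).
\end{equation}
(For $\beta=0$ see the end of Section 3.) Let $L=-\Delta$, let $b$ be the bottom of its $L^2$ spectrum, and put $D=\sqrt{L-b}$. For an even holomorphic function $m$ on the strip $S_\beta=\{|\im z|<\beta\}$, set
\[
\|m\|_{\beta,J}=\max_{0\le j\le J}\ \sup_{z\in S_\beta}\,(1+|z|)^j|m^{(j)}(z)|.
\]

\begin{theorem}\label{main}
If $J$ is an integer with $J>\max(n/2,\ \alpha/2+1)$, then
\begin{equation}\label{weak}
\|m(D)\|_{L^1\to L^{1,\infty}}\le C\,\|m\|_{\beta,J},
\end{equation}
with $C$ independent of $m$.
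\end{theorem}

\subsection*{Previous results}
Taylor \cite{T1}, building on Cheeger, Gromov and Taylor \cite{CGT}, proved \eqref{weak} for large $J$ when the curvature tensor and its derivatives are bounded. Mauceri, Meda and Vallarino \cite[Theorem 3.4]{MMV} treated the present setting under the additional hypothesis
\begin{equation}\label{decay}
\|e^{-tL}\|_{1\to\infty}\le Ce^{-bt}t^{-\rho}\quad(t\ge1),\qquad\text{for some }\rho>1/2.
\end{equation}
They state \eqref{weak} for integers
\begin{equation}\label{old}
J>\max(N+1,\ N+1+\alpha/2-\rho),\qquad N=\lfloor n/2\rfloor+2.
\end{equation}
Their proof splits $m(D)$ into a local and a global part. It expands both in Bessel functions by means of generalised Riesz means, and decomposes the local part dyadically in frequency. It then derives gradient bounds from the heat semigroup on $1$-forms, verifies H\"ormander's condition, and applies a localised Coifman--Weiss theorem.

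Taylor \cite{T2} later removed hypothesis \eqref{decay} by refining this method. For his argument, which keeps the Bessel expansion and H\"ormander's condition, I rely on the account in \cite{Mu}; I have not compared his value of $J$ with ours. On doubling spaces with Gaussian heat kernel bounds, gradient estimates can be avoided by using the singular integral theorem of Duong and McIntosh \cite{DM}, as in \cite{DOS}.

\subsection*{What is new}
The main contribution is the proof. It does not split the operator into local and global parts or decompose it in frequency. It uses no Bessel functions, no gradient or Gaussian estimates, and no singular integral theorem. A single inequality, \eqref{tail} below, handles both the singularity at the diagonal and the exponential volume growth. The weak type bound then follows directly from the Vitali covering lemma.

Several ideas are borrowed. Discarding the part of a multiplier whose Fourier transform has small support comes from \cite{CGT}. Smoothing the bad part of a function, instead of using cancellation, goes back to Fefferman \cite{Fe} and to \cite{DM}; we use band-limited smoothing as in Sikora and Wright \cite{SW}. Pointwise stopping radii are familiar from the non-homogeneous theory of Nazarov, Treil and Volberg.

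The second contribution is a correction to \eqref{old}. If $\rho\le N$, or if $\alpha<2N+2$, then \eqref{old} implies our condition on $J$, so Theorem \ref{main} contains the statement in \cite{MMV}. For $\rho>N$, the proof in \cite{MMV} does not justify the gain of $\rho$ derivatives. That gain rests on the bound
\[
\|(1+t^2D^2)^{-N/2}\|_{1\to2}\le Ct^{-\rho}\qquad(t\ge1)
\]
in the proof of their Proposition 2.2. This is impossible for $\rho>N$, because $(1+t^2\lambda^2)^{-N/2}\ge t^{-N}(1+\lambda^2)^{-N/2}$. Their argument therefore gives \eqref{old} with $\min(\rho,N)$ in place of $\rho$, and \emph{Theorem \ref{main} contains all of that result}. The statement with unrestricted $\rho$ is not proved here, because it is false.

\begin{proposition}\label{counter}
For every integer $J\ge1$ there is a complete $4$-manifold with bounded sectional curvature and positive injectivity radius on which \eqref{weak} fails, although \eqref{growth} and \eqref{decay} hold with $\beta=1/2$, $b=1/4$ and $\rho\ge\alpha/2$.
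\end{proposition}

For these manifolds \eqref{old} reads $J>5$, so any $J\ge6$ gives a counterexample. Proposition \ref{counter} is proved in Section 4 and is not used in the proof of Theorem \ref{main}. We do not determine the optimal $J$ as a function of $n$, $\alpha$ and $\rho$.

\section{Standard facts}

Fix $J$ as in Theorem \ref{main}, and note that $J\ge2$. We write $\wh F(t)=\int F(\lambda)e^{-i\lambda t}\,d\lambda$. Besides \eqref{growth}, we use three classical facts about $M$.
\begin{itemize}
\item $\mu(B(y,r))\le Cr^n$ for $r\le20$ (Bishop's inequality).
\item $\|e^{-tL}\|_{1\to2}\le Ct^{-n/4}$ for $0<t\le1$ (the on-diagonal bound of \cite{LY} with the volume lower bound of \cite{Cr}).
\item $\cos(tD)f$ is supported within distance $|t|$ of $\supp f$ (finite propagation speed for $\partial_t^2+L-b$; see \cite{CGT,T1}).
\end{itemize}

Fix an even function $\Phi$, real on $\R$, with $\wh\Phi\in C_c^\infty(-1,1)$ and $1-\Phi(z)=O(z^J)$ at $0$. For instance, take $\Phi=1-(1-\Phi_0)^J$, where $\Phi_0$ is even and real, $\Phi_0(0)=1$ and $\wh{\Phi}_0\in C_c^\infty(-1/J,1/J)$. The function $\Phi$ is entire, and it decreases rapidly in $S_\beta$ together with its derivatives.

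The last two facts have the following well-known consequences.

\medskip
\noindent\textbf{(A)} \emph{If $G$ is even, bounded and continuous on $\R$ and $\supp\wh G\subset[-R,R]$, then $G(D)f$ is supported within distance $R$ of $\supp f$.}

For Schwartz $G$, use $G(D)=\frac1{2\pi}\int\wh G(t)\cos(tD)\,dt$. In general, apply this to $G(\lambda)\Phi(\varepsilon\lambda)$ and let $\varepsilon\to0$.

\medskip
\noindent\textbf{(B)} \emph{If $0<r\le1$ and $|G(\lambda)|\le(1+r|\lambda|)^{-J}$ on $\R$, then $\|G(D)\|_{1\to2}\le Cr^{-n/2}$.}

Since $D^2\ge0$, we have $\|e^{-tD^2}\|_{1\to2}\le C(1+t^{-n/4})$ for all $t>0$. Hence, as $J>n/2$,
\[
\|G(D)\|_{1\to2}\le\|(1+r^2D^2)^{-J/2}\|_{1\to2}
\le C\int_0^\infty t^{J/2-1}e^{-t}\,\|e^{-tr^2D^2}\|_{1\to2}\,dt\le Cr^{-n/2}.
\]

\section{Proof of Theorem \ref{main}}

Let $\mathcal R=\{1,\frac12,\frac14,\dots\}$.

\begin{lemma}\label{key}
Let $r\in\mathcal R$, and let $F$ be even, bounded and holomorphic in $S_\beta$, with
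\begin{equation}\label{hyp}
|F^{(J)}(z)|\le r^J(1+r|z|)^{-J}\qquad(z\in S_\beta).
\end{equation}
If $f\in L^2(M)$ vanishes outside $B(y,r)$, then
\[
\int_{M\setminus B(y,4r)}|F(D)f|\,d\mu\le C\|f\|_1,
\]
with $C$ independent of $r$, $F$, $y$ and $f$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{tail}
\|F(D)f\|_{L^2(M\setminus B(y,R))}\le C\,r^{-n/2}(r/R)^Je^{-\beta R}\,\|f\|_1\qquad(R\ge4r).
\end{equation}
Granting this, apply Cauchy--Schwarz on the shells $B(y,2R)\setminus B(y,R)$ for $R=4r,8r,\dots,2$, and on the shells $B(y,R+1)\setminus B(y,R)$ for $R=4,5,\dots$. The integral in the lemma is then at most
\[
C\|f\|_1\Big(\sum_{R=4r,8r,\dots}(r/R)^{J-n/2}+\sum_{R=4}^\infty R^{\alpha/2-J}\Big)\le C\|f\|_1 .
\]

To prove \eqref{tail}, put $\delta=\min(R/4,1)$, so that $\delta\ge r$. Choose a smooth $\eta$ with $\eta(t)=0$ for $t\le R-2\delta$, $\eta(t)=1$ for $t\ge R-\delta$, and $|\eta^{(j)}|\le C_j\delta^{-j}$. Let $\beta/2\le\gamma<\beta$; no constant below depends on $\gamma$. Define $h$, $K$ and $T$ on $\R$ by
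\[
h(\lambda)=F^{(J)}(\lambda-i\gamma),\qquad \wh K(t)=\eta(t)\,(it)^{-J}e^{-\gamma t},\qquad T=K*h .
\]
By \eqref{hyp} we may shift the contour in the Fourier integral of $F^{(J)}$, which gives $(it)^J\wh F=e^{-\gamma t}\,\wh h$. Thus $\wh T=\eta\wh F$. Since $\wh F$ is even, the Fourier transform of $F(\lambda)-T(\lambda)-T(-\lambda)$ is supported in $\{|t|\le R-\delta\}$. As $r\le\delta$, (A) gives
\begin{equation}\label{replace}
F(D)f=T(D)f+T(-D)f\qquad\text{outside }B(y,R).
\end{equation}

On the support of $\eta$ we have $t\ge R/2\ge\delta$ and $t\ge R-2$. Hence, for each $j\ge0$,
\[
\delta^j\,\|\wh K^{(j)}\|_{1}\le C_j\int_{R-2\delta}^\infty t^{-J}e^{-\gamma t}\,dt
\le C_j\min(R,1/\gamma)\,R^{-J}e^{-\gamma R}\le C_j\,\delta R^{-J}e^{-\gamma R}.
\]
Taking $j=0$ and $j=J+2$, we get
\[
|K(s)|\le CR^{-J}e^{-\gamma R}\,\delta(1+\delta|s|)^{-J-2}.
\]
Also $|h(\lambda-s)|\le r^J(1+r|\lambda|)^{-J}(1+\delta|s|)^J$, by \eqref{hyp} and $r\le\delta$. Multiplying these bounds and integrating in $s$ gives
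\[
|T(\lambda)|\le C(r/R)^Je^{-\gamma R}(1+r|\lambda|)^{-J}.
\]
Now apply (B) to \eqref{replace} and let $\gamma\uparrow\beta$. This proves \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\|m\|_{\beta,J}=1$. Put $\Psi=1-\Phi$ and
\[
F_1=m,\qquad F_r(z)=m(z)\Psi(rz)\quad(r\in\mathcal R,\ r<1).
\]
By the choice of $\Phi$, we have $|\Psi^{(j)}(w)|\le C|w|^{J-j}(1+|w|)^{-J}$ in $S_\beta$ for $0\le j\le J$. Hence
\[
|m^{(J-j)}(z)\,r^j\Psi^{(j)}(rz)|\le Cr^J(1+r|z|)^{-J}.
\]
By Leibniz's rule, every $F_r$ satisfies \eqref{hyp} up to a constant independent of $r$.

By density it suffices to show that $\mu\{|m(D)f|>\tau\}\le C\|f\|_1/\tau$ for $f\in C_c(M)$ and $\tau>0$.

\smallskip
\emph{Stopping radii.} Call $r\in\mathcal R$ \emph{heavy} at $y$ if $\int_{B(y,r)}|f|\,d\mu>\tau r^n$. Let $E_r$ be the set of points whose largest heavy radius is $r$, and put
\[
f_r=f\,\mathbf 1_{E_r},\qquad g=f-\sum_{r\in\mathcal R}f_r,\qquad \Omega=\bigcup_{r\in\mathcal R}\ \bigcup_{y\in E_r}\{x:d(x,y)<5r\}.
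\]
At a point with no heavy radius, letting $r\to0$ gives $|f|\le C\tau$. Therefore $\|g\|_2^2\le C\tau\|f\|_1$.

By the Vitali covering lemma, among the balls $B(y,r)$ with $y\in E_r$, $r\in\mathcal R$, there are disjoint ones $B(y_i,r_i)$ such that each $B(y,r)$ meets some $B(y_i,r_i)$ with $r\le2r_i$. The balls $B(y_i,20r_i)$ cover $\Omega$, and $r_i$ is heavy at $y_i$. Thus
\[
\mu(\Omega)\le C\sum_i r_i^n\le C\|f\|_1/\tau .
\]
With $P_r=\Phi(rD)$, we split
\begin{equation}\label{split}
m(D)f=m(D)\Big(g+\sum_{r<1}P_rf_r\Big)+\sum_{r}F_r(D)f_r .
\end{equation}

\emph{The first term.} Let $s\le r<1$ be in $\mathcal R$. Since $|\Phi(r\lambda)\Phi(s\lambda)|\le C(1+r|\lambda|)^{-2J}$, (B) and its dual give $\|P_rP_s\|_{1\to\infty}\le Cr^{-n}$. So $P_rP_s$ has a kernel bounded by $Cr^{-n}$, and by (A) this kernel vanishes where $d(x,y)>2r$. The radius $2r\in\mathcal R$ is not heavy at any point of $E_r$. Hence
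\[
\sum_{s\le r}|\langle P_rf_r,P_sf_s\rangle|
\le Cr^{-n}\int_{E_r}|f(y)|\int_{B(y,2r)}|f(x)|\,d\mu(x)\,d\mu(y)\le C\tau\|f_r\|_1 .
\]
Summing over $r$ shows that $\sum_{r<1}P_rf_r$ converges in $L^2$ and has squared norm at most $C\tau\|f\|_1$. As $\sum f_r$ also converges in $L^2$, the identity \eqref{split} holds in $L^2$. Since $\|m(D)\|_{2\to2}\le1$, its first term has squared $L^2$ norm at most $C\tau\|f\|_1$.

\smallskip
\emph{The second term.} The set $E_r$ is bounded, so it is covered by finitely many balls $B(y,r)$ with $y\in E_r$. Split $f_r$ accordingly into pieces carried by disjoint sets, and apply Lemma \ref{key} to each piece. This gives $\|F_r(D)f_r\|_{L^1(M\setminus\Omega)}\le C\|f_r\|_1$. So the second term of \eqref{split} has norm at most $C\|f\|_1$ in $L^1(M\setminus\Omega)$.

\smallskip
Chebyshev's inequality now yields
\[
\mu\{|m(D)f|>\tau\}\le\mu(\Omega)+\frac{C\tau\|f\|_1}{\tau^2}+\frac{C\|f\|_1}{\tau}\le \frac{C\|f\|_1}{\tau}.\qedhere
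\]
\end{proof}

\begin{remark}
If \eqref{growth} holds with $\beta=0$, read $S_0$ as $\R$ and ``holomorphic'' as ``of class $C^J$''. The same proof applies. In Lemma \ref{key}, take $\gamma=0$ and $\delta=R/4$, and use dyadic shells throughout.
\end{remark}

\section{The counterexample}

We prove Proposition \ref{counter}. We take $M=Y\times X$, where $Y$ is a surface on which $J$ derivatives do not suffice. The factor $X$ preserves this failure, and it increases $\rho$ about twice as much as it increases $\alpha/2$.

\subsection*{The surface $Y$}
Put $a=J+3$. Let $Y$ be the plane with the smooth complete metric
\[
dr^2+A(r)^2d\theta^2,\qquad A(r)=w(r)\sinh r,\qquad w(r)=(1+r^2)^a .
\]
Its curvature is $-A''/A=-(1+q)$, where
\[
0\le q=2(w'/w)\coth r+w''/w\le C/(1+r).
\]
So $Y$ is a Cartan--Hadamard surface whose curvature is bounded and at most $-1$. By McKean's theorem \cite{McK}, $L_Y\ge1/4$. Together with the small-time heat bound of Section 2, this gives $\|e^{-tL_Y}\|_{1\to\infty}\le Ce^{-t/4}$ for $t\ge1$.

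Let $\sigma$ be a unit speed geodesic, and let $\sigma(t_0)$ be its point closest to the origin. The triangle inequality gives $|t-t_0|\le2r(\sigma(t))$. Hence $\int_0^tq\circ\sigma\le p\log(1+t)$ for $t\ge0$, with $p>0$ depending only on $a$. The solution of the Jacobi equation $j''=(1+q\circ\sigma)j$ with $j(0)=0$, $j'(0)=1$ satisfies $j,j'\ge0$ and
\[
(j+j')'\le(1+q\circ\sigma)(j+j').
\]
So $j(t)\le(1+t)^pe^t$, and every ball of radius $R$ in $Y$ has area at most $C(1+R)^pe^R$.

\subsection*{The product}
Fix an integer $k\ge2p+1$. Let $X$ be a connected normal Riemannian covering, with deck group $\Z^k$, of a closed surface of genus $k$. Its balls of radius $R$ have area at most $C(1+R)^k$. We use the classical fact that on such a covering
\[
\|e^{-tL_X}\|_{1\to\infty}\le Ct^{-k/2}\qquad(t\ge1);
\]
see \cite{CF,CS}.

The $4$-manifold $M=Y\times X$ has bounded sectional curvature and positive injectivity radius. Slice a ball of radius $R\ge1$ according to the integer part $\ell$ of the distance in $X$. Since $\sqrt{R^2-\ell^2}\le R-\ell^2/(2R)$, its volume is at most
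\[
CR^pe^R\sum_{\ell\ge0}(1+\ell)^ke^{-\ell^2/(2R)}\le CR^{p+(k+1)/2}e^R\le CR^ke^R .
\]
Thus \eqref{growth} holds with $\alpha=k$ and $\beta=1/2$. We have $b\ge1/4$ because $L_Y\ge1/4$, and $b\le\beta^2=1/4$ by Brooks's inequality \cite{Br}. The heat kernel of $M$ is the product of those of its factors. Hence \eqref{decay} holds with $\rho=k/2=\alpha/2>1/2$.

\subsection*{The multipliers}
On radial functions on $Y$, away from the origin,
\[
(L_Y-\tfrac14)(A^{-1/2}v)=A^{-1/2}(-v''+Vv),\qquad V=\frac{A''}{2A}-\Big(\frac{A'}{2A}\Big)^2-\frac14 .
\]
Both $A''/A$ and $A'/A$ are $1+O(1/r)$. So we can fix $s\ge1$ with $|V(r)|\le s/r$ for $r\ge1$. For $R\ge2$ put
\[
\zeta=s+i\Big(\frac12+\frac1R\Big),\qquad m(z)=\frac1{z^2-\zeta^2}.
\]
The constants $c,C>0$ below do not depend on $R$. The poles of $m$ are simple and lie at distance $1/R$ from $S_{1/2}$. Partial fractions give
\begin{equation}\label{mnorm}
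\|m\|_{1/2,J}\le CR^{J+1}.
\end{equation}

\subsection*{A test function on $Y$}
Since $V$ is real and $\zeta^2$ is not, Weyl's theorem \cite[Chapter 9]{CL} gives a nonzero solution $v\in L^2(1,\infty)$ of $v''=(V-\zeta^2)v$. Put $v_\pm=v'\pm i\zeta v$ and $E=|v_+|+|v_-|$, and normalise so that $E(1)=1$. Then
\[
v_\pm'=\pm i\zeta v_\pm+Vv,\qquad |v|\le E/(2|\zeta|).
\]
Since $|\zeta|\ge s$, it follows that $E'\ge-(\im\zeta+1/r)E$ almost everywhere. Therefore
\[
E(R)\ge cR^{-1}e^{-R/2}.
\]
On $I=[R,R+1]$, the bound $|v''|\le C|v|$ and Taylor's formula give $\max_I|v'|\le C\max_I|v|$. Consequently $\max_I|v|\ge cE(R)$, and $|v|\ge\frac12\max_I|v|$ on a subinterval of $I$ of length $c$.

Let $u=\chi A^{-1/2}v$, where $\chi$ is a fixed smooth function equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then $u\in L^2(Y)$. On $I$, the function $A$ is comparable to $R^{2a}e^R$. So $|u|>\tau:=cR^{-a-1}e^{-R}$ on a set $U\subset Y$ of area $|U|\ge cR^{2a}e^R$. Thus
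\begin{equation}\label{lower}
\tau|U|\ge cR^{a-1}=cR^{J+2}.
\end{equation}
The function $f=(L_Y-\frac14-\zeta^2)u$ is supported in $\{1\le r\le2\}$. There $v$ and $v'$ are bounded uniformly in $R$, by the differential equation and $E(1)=1$. Hence $\|f\|_1\le C$. Since $Y$ is complete and $u,L_Yu\in L^2$, the function $u$ lies in the domain of $L_Y$.

\subsection*{Passing to $M$}
Choose $0\le\varphi\in C_c^\infty(X)$ whose $\Z^k$-translates sum to $1$. Let $\varphi_\ell$ be the sum of its translates by $\{1,\dots,\ell\}^k$. For large $\ell$, we have $\varphi_\ell=1$ on a set of area at least $c\ell^k$. Moreover
\[
\|\varphi_\ell\|_1\le C\ell^k,\qquad\|L_X\varphi_\ell\|_2^2\le C\ell^{k-1},
\]
where the second bound holds because $L_X\varphi_\ell$ is uniformly bounded and vanishes outside $O(\ell^{k-1})$ fundamental domains. Since $m(D)=(L_Y+L_X-\frac14-\zeta^2)^{-1}$,
\[
u\otimes\varphi_\ell=m(D)(f\otimes\varphi_\ell)+m(D)(u\otimes L_X\varphi_\ell).
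\]
Suppose that \eqref{weak} holds on $M$. Apply it, with \eqref{mnorm}, to the first term. Apply the $L^2$ boundedness of $m(D)$ and Chebyshev's inequality to the second. We obtain
\[
c\,|U|\,\ell^k\le\mu\{|u\otimes\varphi_\ell|>\tau\}\le C\tau^{-1}R^{J+1}\ell^k+C_R\,\ell^{k-1},
\]
where $C_R$ does not depend on $\ell$. Dividing by $\ell^k$ and letting $\ell\to\infty$ gives $\tau|U|\le CR^{J+1}$. For large $R$ this contradicts \eqref{lower}. \qed

\end{document}
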